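# A one-barrier proof of global regularity for the Navier–Stokes–Korteweg system with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Gu and Lei proved that the Navier–Stokes–Korteweg system with viscosity $\rho$, capillarity $1/\rho$ and pressure $\rho^\gamma$ has global strong solutions on $\mathbb R^N$ for arbitrarily large data, when $N=2$, $\gamma\ge1$, or $N=3$, $1\le\gamma<8/3$. We give a short, self-contained proof. After one energy estimate, a single application of the maximum principle bounds the density from above, the density from below, and the effective velocity. The proof also covers the energy-critical exponent $\gamma=3$ in three dimensions, and non-monotone pressure laws.

## 1. Introduction

Let $N\in\{2,3\}$ and $\mathcal Du=\frac12(\nabla u+\nabla u^T)$. On $\mathbb R^N$ we consider

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
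(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\operatorname{div}(2\rho\,\mathcal Du)+\operatorname{div}(\rho\nabla^2\log\rho),
\end{cases}\tag{1}
$$

with $(\rho,u)\to(\bar\rho,0)$ as $|x|\to\infty$, where $\bar\rho>0$. A *strong solution on $[0,T]$* is a solution satisfying $C(T)^{-1}\le\rho\le C(T)$ for some constant $C(T)>0$, and

$$
\begin{aligned}
\rho-\bar\rho&\in C([0,T];H^3)\cap L^2(0,T;H^4),&\quad \rho_t&\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
u&\in C([0,T];H^2)\cap L^2(0,T;H^3),& u_t&\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{aligned}\tag{2}
$$

**Theorem.** *Let $\beta=2$ if $N=3$, and let $\beta\ge1$ be arbitrary if $N=2$. Suppose that $P\in C^\infty(0,\infty)$ satisfies, for some $K>0$,*

$$
-K\le P'(s)\le K(1+s^\beta)\qquad\text{for all }s>0.\tag{3}
$$

*Let $\rho_0-\bar\rho\in H^3$, $u_0\in H^2$ and $\inf\rho_0>0$. Then, for every $T<\infty$, system (1) has a unique strong solution on $[0,T]$ with initial data $(\rho_0,u_0)$.*

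The pressure $P=\rho^\gamma$ satisfies (3) whenever $1\le\gamma\le1+\beta$. The theorem therefore covers

$$
N=2,\quad 1\le\gamma<\infty,\qquad\text{and}\qquad N=3,\quad 1\le\gamma\le3.
$$

In particular it contains Theorem 1.1 of Huang–Gu–Lei [5].

### Previous results

Haspot [4] studied the isothermal case using the effective velocity $v=u+\nabla\log\rho$. A difficulty in his argument was pointed out in [7]. The following large-data results concern $P=\rho^\gamma$, and each allows every $\gamma\ge1$ when $N=2$.

| Authors | Setting | Range for $N=3$ |
|---|---|---|
| Huang–Meng–Zhang [7] | torus | $1\le\gamma<7/3$ |
| Huang–Gu–Lei [5] | $\mathbb R^N$, $\bar\rho>0$ | $1\le\gamma<8/3$ |
| Huang–Meng [6] | torus | $1\le\gamma<11/4$ |
| Li–Lü–Zhou [10] | bounded convex domains | $1\le\gamma<3$ |
| Gu–Huang–Lei [3] | $\mathbb R^N$, vacuum at infinity | $1\le\gamma<8/3$ |

The main task is to bound $\rho$, $v$ and $1/\rho$. In [5] each bound has its own argument:

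- weighted moments of $v$ and Besov maximal regularity for $\rho$;
- a Nash–Moser iteration for $v$;
- a De Giorgi iteration for $1/\rho$.

Three rounds of higher-order estimates follow. The larger ranges in [6, 10] come from an additional bootstrap. As noted in [10], the gain in that bootstrap vanishes at $\gamma=3$.

The closest method to ours is that of [3]. For $\gamma>1$, it bounds $v$ by a maximum principle based on $|v|+2\sqrt{P'(\rho)}/(\gamma-1)$. That step takes the upper bound on $\rho$ as an input, obtained as in [5]. The lower bound on $\rho$ and the case $\gamma=1$ need further arguments.

### What is new

We obtain all three bounds at once, by applying the classical maximum principle to

$$
B=\frac{|v|^2}{2}+\frac{\rho^\beta}{\beta}+\frac{\varepsilon(t)}{\rho}-\log\frac{\varepsilon(t)}{\rho},
$$

where $\varepsilon(t)$ is an explicit decreasing function. The only input is $\int_0^T\|\rho\|_\infty^\beta\,dt<\infty$, which follows from the energy estimate. The proof needs no Moser or De Giorgi iteration, no Littlewood–Paley theory, no higher moments of $v$, and no case distinction in $\gamma$.

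To our knowledge, the conclusion is also new for $8/3\le\gamma\le3$ on $\mathbb R^3$, and for non-monotone pressures such as cubic laws of van der Waals type.

The remaining ingredients are known, and we reprove them. The effective velocity and its entropy go back to Bresch–Desjardins–Lin [1] and, for this system, Jüngel [8, 9]. The $H^2$ estimate for $\sqrt\rho$ is in [8], and its consequence $\rho\in L^2_tL^\infty_x$ is also used in [10]. Applying the maximum principle to a function of $v$ plus a function of $\rho$ is the idea behind the invariant regions of Chueh–Conley–Smoller [2], and it appears for (1) in [3].

**Conventions.** Replacing $\rho$ by $\rho/\bar\rho$ and $P(s)$ by $(P(\bar\rho s)-P(\bar\rho))/\bar\rho$ preserves (1), and preserves (3) with a new $K$. We therefore assume $\bar\rho=1$ and $P(1)=0$. Repeated indices are summed. Matrices carry the Frobenius norm, so $|\operatorname{div}w|\le\sqrt N|\nabla w|\le2|\nabla w|$.

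## 2. The parabolic form of the equations

Put

$$
\phi=\log\rho,\qquad g=\nabla\phi,\qquad v=u+g,\qquad D_t=\partial_t+u\cdot\nabla,
$$

and define the scalar parabolic operator

$$
Lw=D_tw-\rho^{-1}\operatorname{div}(\rho\nabla w)=w_t+(u-g)\cdot\nabla w-\Delta w .
$$

The continuity equation says that $D_t\phi=-\operatorname{div}u$. Differentiating it gives

$$
\rho D_tg_i=-\partial_j(\rho\,\partial_iu_j).\tag{4}
$$

Given the continuity equation, the momentum equation reads

$$
\rho D_tu_i+\rho P'(\rho)g_i=\partial_j(\rho\,\partial_jv_i)+\partial_j(\rho\,\partial_iu_j).
$$

Adding (4) cancels the last term. Hence (1) is equivalent to

$$
L\phi=-\operatorname{div}v-|g|^2,\qquad Lv=-P'(\rho)\,g.\tag{5}
$$

The continuity equation also gives $\rho Lw=(\partial_t-\Delta)(\rho w)+\operatorname{div}(\rho wv)$ for any scalar $w$. Take $w=v_i$ and set $m=\rho v=\rho u+\nabla\rho$. We find that (1) is also equivalent to the semilinear heat system

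$$
(\partial_t-\Delta)\rho=-\operatorname{div}m,\qquad
(\partial_t-\Delta)m=-\operatorname{div}\Big(\frac{m\otimes m}{\rho}+P(\rho)I\Big).\tag{6}
$$

These computations are valid for pairs satisfying (2) and $\inf\rho>0$. Indeed, $\rho$, $1/\rho$, $u$ and $g$ are then bounded, their gradients lie in $L^\infty_tH^1_x\subset L^\infty_tL^4_x$, and their time derivatives lie in $L^\infty_tL^2_x$.

The form (6) makes the local theory routine. We prove the next lemma in Section 5.

**Lemma 1.** *There are $T^*\in(0,\infty]$ and a pair $(\rho,u)$ which is the unique strong solution with the given data on $[0,T]$ for every $T<T^*$. Moreover:*

1. *$(\rho-1,u)\in C^1((0,T^*);H^k)$ for every $k$.*
2. *If $T^*<\infty$, then $\rho+\rho^{-1}+|v|$ is unbounded on $\mathbb R^N\times[0,T^*)$.*

Sections 3 and 4 concern this solution. Part 1 justifies all differentiations and integrations by parts there.

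## 3. The energy estimate

**Lemma 2.** *If $T\le T^*$ and $T<\infty$, then $\int_0^T\|\rho(t)\|_\infty^\beta\,dt<\infty$.*

*Proof.* Define $\Pi$ by

$$
s\Pi''(s)=P'(s)+K+1,\qquad \Pi(1)=\Pi'(1)=0.
$$

By (3), $\Pi''(s)\ge1/s$. Together with $\log\sqrt s\ge1-1/\sqrt s$, this gives

$$
\Pi(s)\ge s\log s-s+1\ge(\sqrt s-1)^2.\tag{7}
$$

Set

$$
E(t)=\int\Big(\tfrac12\rho|v|^2+\tfrac12\rho|g|^2+\Pi(\rho)\Big)dx,\qquad J(t)=\int\rho|\nabla g|^2\,dx .
$$

By (2), $E$ is finite and continuous on $[0,T^*)$. From (5), (4) and the continuity equation, respectively, we obtain

$$
\begin{aligned}
\frac d{dt}\int\tfrac12\rho|v|^2&=-\int\rho|\nabla v|^2-\int\rho P'(\rho)\,g\cdot v,\\
\frac d{dt}\int\tfrac12\rho|g|^2&=\int\rho\,\nabla g:(\nabla v-\nabla g),\\
\frac d{dt}\int\Pi(\rho)&=\int\rho\,\big(P'(\rho)+K+1\big)\,g\cdot(v-g).
\end{aligned}
$$

The second line uses the symmetry of $\nabla g$. When we add the three lines, the terms $\rho P'g\cdot v$ cancel, and the term containing $|g|^2$ is nonpositive. Since $\nabla g:\nabla v\le\frac12|\nabla g|^2+\frac12|\nabla v|^2$, we get

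$$
E'+\tfrac12J\le(K+1)\int\rho\,g\cdot v\le(K+1)E.
$$

Thus $E$ is bounded and $J$ is integrable on $[0,T)$.

Let $f=\sqrt\rho-1$. By (7) and $\nabla f=\frac12\sqrt\rho\,g$, we have $\|f\|_{H^1}^2\le E$. Since $\rho g=\nabla\rho$,

$$
\int\rho|g|^4=-\int\rho\operatorname{div}(|g|^2g)\le4\int\rho|g|^2|\nabla g|,
$$

so $\int\rho|g|^4\le16J$ by Cauchy–Schwarz. The identity $\Delta f=\sqrt\rho\,(\frac12\operatorname{div}g+\frac14|g|^2)$ now gives $\|\Delta f\|_2\le2\sqrt J$. Hence

$$
f\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2).
$$

Finally,

$$
\|f\|_\infty\le C\|f\|_{H^1}^{1-1/\beta}\|f\|_{H^2}^{1/\beta}.
$$

For $N=3$ and $\beta=2$ this is Agmon's inequality. For $N=2$ it follows from $H^{1+1/\beta}\subset L^\infty$ and interpolation. Therefore $\|f\|_\infty^{2\beta}$ is integrable on $[0,T)$. As $\rho^\beta=(1+f)^{2\beta}$, the lemma follows. ∎

## 4. The barrier

Let $\Lambda=\beta+K^2+3$. For $0\le t<T^*$ define

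$$
R(t)=R_0\exp\Big(\Lambda\int_0^t\big(1+\|\rho(s)\|_\infty^\beta\big)\,ds\Big),\qquad
\varepsilon(t)=\exp\Big(-2\int_0^tR(s)\,ds\Big),
$$

$$
z=\frac{\varepsilon(t)}\rho,\qquad B=\frac{|v|^2}2+\frac{\rho^\beta}\beta+z-\log z .
$$

Since $\varepsilon(0)=1$, the bounded function $B(\cdot,0)$ depends only on the initial data. We choose $R_0=1+\sup_xB(x,0)$. Both $R$ and $\varepsilon$ are $C^1$, because $t\mapsto\|\rho(t)\|_\infty$ is continuous.

We have $z-\log z\ge\max\{1,z/2\}$ for all $z>0$, and $\beta\ge1$. Hence, at any point,

$$
B\le R\quad\Longrightarrow\quad |v|^2\le2R,\qquad 1+\rho^\beta\le\beta R,\qquad z\le2R.\tag{8}
$$

**Lemma 3.** *$B(x,t)<R(t)$ on $\mathbb R^N\times[0,T^*)$.*

*Proof.* **Step 1: a pointwise inequality.** Write $b=1+\rho^\beta$ and $B=\frac12|v|^2+F(t,\phi)$, where

$$
F(t,\phi)=\beta^{-1}e^{\beta\phi}+\varepsilon e^{-\phi}+\phi-\log\varepsilon .
$$

Since $\varepsilon'=-2R\varepsilon$,

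$$
F_t=2R(1-z),\qquad F_\phi=b-z,\qquad F_{\phi\phi}=\beta\rho^\beta+z .
$$

In particular $z$ cancels in the sum $F_\phi+F_{\phi\phi}$, which is at least $b$. Also $|P'(\rho)|\le Kb$ by (3). The chain rule and (5) give

$$
\begin{aligned}
LB&=v\cdot Lv-|\nabla v|^2+F_t+F_\phi L\phi-F_{\phi\phi}|g|^2\\
&=-|\nabla v|^2-F_\phi\operatorname{div}v-(F_\phi+F_{\phi\phi})|g|^2-P'(\rho)\,v\cdot g+F_t\\
&\le\big(-|\nabla v|^2+2|b-z|\,|\nabla v|\big)+b\big(-|g|^2+K|v|\,|g|\big)+2R(1-z).
\end{aligned}
$$

Completing the two squares and using $(b-z)^2\le b^2+z^2$, we obtain

$$
LB\le b^2+\tfrac14K^2b|v|^2+2R+z(z-2R).
$$

Where $B\le R$, the last term is nonpositive by (8). This is the purpose of $\varepsilon(t)$: its decay absorbs $z^2$, the only bad term near vacuum, at the cost of the linear term $2R$. The other two bounds in (8) now give

$$
LB\le\big(\beta+\tfrac12K^2+2\big)\,bR<R'\qquad\text{wherever }t>0\text{ and }B\le R.\tag{9}
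$$

**Step 2: the maximum principle.** Fix $T<T^*$. Since $(\rho-1,v)\in C([0,T];H^2)$, we have $(\rho,v)\to(1,0)$ as $|x|\to\infty$, uniformly on $[0,T]$. Thus, uniformly on $[0,T]$,

$$
B(x,t)\to B_\infty(t):=\beta^{-1}+\varepsilon(t)-\log\varepsilon(t).
$$

Here $B_\infty(0)\le R_0-1$ and $B_\infty'=2R(1-\varepsilon)\le R'$, so $B_\infty\le R-1$. It follows that the set $\{B\ge R\}\subset\mathbb R^N\times[0,T]$ is compact. It does not meet $\{t=0\}$.

Suppose this set is nonempty, and take a point $(x_0,t_0)$ in it with $t_0$ minimal. Then $B\le R$ for $t\le t_0$, with equality at $(x_0,t_0)$. At that point $\nabla B=0$, $\Delta B\le0$ and $B_t\ge R'$. Hence $LB\ge R'$, which contradicts (9). ∎

**Proof of the Theorem.** By Lemma 3 and (8),

$$
|v|^2\le2R(t),\qquad \frac{\varepsilon(t)}{2R(t)}\le\rho\le\big(\beta R(t)\big)^{1/\beta}
\qquad\text{on }\mathbb R^N\times[0,T^*).
$$

Suppose $T^*<\infty$. By Lemma 2, $R$ is bounded on $[0,T^*)$, and so $\varepsilon$ is bounded away from zero there. Then $\rho+\rho^{-1}+|v|$ is bounded, contradicting Lemma 1. Hence $T^*=\infty$, and Lemma 1 gives the unique strong solution on every $[0,T]$. ∎

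## 5. Proof of Lemma 1

We use two textbook facts. The first is the energy estimate for the heat equation. The second consists of the Sobolev embedding and the standard product and composition estimates [11, Chapter 13]. Let $k\ge2$ be an integer.

**(H)** Let $T<\infty$, $w_0\in H^k$ and $G\in L^2(0,T;H^k)$. The problem $(\partial_t-\Delta)w=\operatorname{div}G$, $w(0)=w_0$, has a unique solution in $C([0,T];L^2)$. This solution lies in $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$, and

$$
\|w(t)\|_{H^k}^2\le\|w_0\|_{H^k}^2+\int_0^t\|G\|_{H^k}^2\,ds.
$$

**(S)** The space $H^k$ embeds in the continuous functions vanishing at infinity, and multiplication $H^k\times H^j\to H^j$ is continuous for $0\le j\le k$. If $\Phi$ is smooth and $\Phi(0)=0$, then $U\mapsto\Phi(U)$ is Lipschitz on bounded subsets of $H^k$, and

$$
\|\Phi(U)\|_{H^k}\le C(\Phi,k,M)\,\|U\|_{H^k}\qquad\text{whenever }\|U\|_\infty\le M.
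$$

With $U=(\rho-1,m)$, system (6) has the form

$$
(\partial_t-\Delta)U=\operatorname{div}\Phi(U),\qquad U(0)=U_0:=(\rho_0-1,\ \rho_0u_0+\nabla\rho_0)\in H^2 .
$$

Here $\Phi(0)=0$, and $\Phi$ is smooth on $\{\rho>0\}$. After cutting $\Phi$ off near $\rho=0$, we may apply (S) whenever $\rho\ge\delta>0$, with constants depending on $\delta$.

**Existence and uniqueness.** Let $\mathcal U$ be a closed ball in $H^2$ centred at $U_0$, so small that $\rho\ge\frac12\inf\rho_0$ for all its elements. Map $U\in C([0,T];\mathcal U)$ to the solution $W$ of

$$
(\partial_t-\Delta)W=\operatorname{div}\Phi(U),\qquad W(0)=U_0.
$$

By (H) and (S), $\|W(t)-e^{t\Delta}U_0\|_{H^2}\le C\sqrt T$, and the map has Lipschitz constant at most $C\sqrt T$. For small $T$ it is therefore a contraction of $C([0,T];\mathcal U)$ into itself.

Two solutions in $C([0,T];H^2)$ with $\inf\rho>0$ and the same data coincide, by (H), (S) and Gronwall's inequality applied to their difference. We thus obtain a unique maximal solution $U$, defined on an interval $[0,T^*)$.

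**Regularity.** Let $T<T^*$. By (H), $U\in C_tH^2\cap L^2_tH^3$ on $[0,T]$. Since $\rho_0-1\in H^3$ and $m\in L^2_tH^3$, we may apply (H) with $k=3$ to the first equation of (6). This gives $\rho-1\in C_tH^3\cap L^2_tH^4$. By (6),

$$
\rho_t\in C_tH^1\cap L^2_tH^2,\qquad m_t\in C_tL^2\cap L^2_tH^1 .
$$

Define $u=(m-\nabla\rho)/\rho$, so that $u_t=(m_t-\nabla\rho_t-\rho_tu)/\rho$. Since $\rho^{-1}-1\in C_tH^3$, fact (S) yields the remaining assertions of (2). By Section 2, $(\rho,u)$ is a strong solution of (1).

Conversely, every strong solution of (1) gives a solution of (6) in $C_tH^2$ with $\inf\rho>0$. So the strong solution is unique.

**Part 1.** Suppose $U\in L^2(t_0,T;H^k)$ for some $k\ge3$ and $0\le t_0<T<T^*$. This holds for $k=3$ and $t_0=0$. By (S), $\Phi(U)\in L^2(t_0,T;H^k)$. Also $U(t_1)\in H^k$ for almost every $t_1\in(t_0,T)$. Applying (H) from such a time gives

$$
U\in C([t_1,T];H^k)\cap L^2(t_1,T;H^{k+1}).
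$$

By induction, $U\in C((0,T^*);H^k)$ for every $k$. The same then holds for $U_t$ by (6), and for $u$ and $u_t$ by the formulas above.

**Part 2.** Suppose that $T^*<\infty$ and that $\rho+\rho^{-1}+|v|$ is bounded. Then $U$ is bounded and $\rho$ is bounded away from zero. By (S), $\|\Phi(U)\|_{H^2}\le C\|U\|_{H^2}$ with one constant $C$ on all of $[0,T^*)$.

By (H) and Gronwall's inequality, $U$ and $\Phi(U)$ are bounded in $H^2$ on $[0,T^*)$. By (H) again, $U$ extends to an element of $C([0,T^*];H^2)$, and $\inf\rho(T^*)>0$. Restarting from $U(T^*)$ extends the solution beyond $T^*$, which contradicts maximality. ∎
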